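\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[A short proof of absolute continuity]{A short proof of absolute continuity for a quantum particle in a random magnetic field which is constant along one direction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a charged particle move on the plane in an ergodic random magnetic field which varies along one direction only and has a non-zero mean-value. Leschke, Warzel and Weichlein [Ann.\ Henri Poincar\'e {\bf 7} (2006) 335] showed that its energy spectrum is almost surely purely absolutely continuous and equal to $[0,\infty[$, if the zero field lies in the support of the probability measure. We prove this theorem in full generality from one trial-function estimate. The estimate shows that each energy-band function has infimum zero. Being strictly positive, the function cannot be constant. Limits of operators, traces of spectral projections and the non-randomness of the bands are not needed. We also shorten the verification of the hypothesis for Gaussian fields, and show by an example that it cannot be replaced by mere non-constancy of the field.
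\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A homogeneous perpendicular magnetic field traps a charged particle on the plane, and the energy spectrum consists of the Landau levels. If the field varies along one direction, the particle may drift along the other one, and the levels typically broaden into bands. For such a \emph{unidirectionally constant magnetic field} (UMF) the spectrum is purely absolutely continuous precisely if no band stays flat. Iwatsuka \cite{Iwa85} was the first to exclude flat bands for a class of UMF's. Further non-random classes are treated in \cite{MaPu97,ExKo00,Tus16,RaRo19,Mai26}.

The random case is due to Leschke, Warzel and Weichlein. Their main theorem \cite[Thm.~3.9]{LWW06}, announced for Gaussian fields in \cite{LWW05}, concerns an ergodic random UMF with non-zero mean-value. It states that the spectrum is almost surely purely absolutely continuous and fills $[0,\infty[$, provided the zero field belongs to the support of the probability measure. Theirs is the only proof we know of. It first establishes that the bands are non-random. It then supposes a band to be flat, selects a sequence of realisations whose effective Hamiltonians converge to the free one in the strong resolvent sense, and obtains a contradiction from the semicontinuity of traces of spectral projections.

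In the present note these steps are replaced by one inequality for the $n$th band function $\eps_n$ of a single field $b$,
\begin{equation}\label{eq:key}
0<2\,\eps_n(k)\le\frac{\pi^2(n+1)^2}{\ell^2}+\Big(\int_z^{z+\ell}\!dx\,|b(x)|\Big)^2
\qquad\text{at}\quad k=\int_0^z\!dx\,b(x).
\end{equation}
By ergodicity, almost every $b$ is very weak on some very long intervals $[z,z+\ell]$. So $\eps_n$ has infimum zero and does not attain it. This excludes flat bands and spectral gaps at the same time.

That rare regions of weak field produce many low eigenvalues is the basic observation of \cite{LWW05,LWW06}. The fact that all bands reach down to zero also appears in \cite{LWW06}, at the end of the proof, where it serves to locate the spectrum. Our point is that this fact can be had directly and carries the whole theorem. The tools are classical. Proving non-constancy of band functions from their limiting values goes back to \cite{Iwa85}, and positive band functions tending to zero occur in Yafaev's three-dimensional models \cite{Yaf08}. Placing trial functions in rare regions of a typical realisation is standard for random scalar potentials \cite{KiMa82}.

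Section~\ref{sec:UMF} contains the non-random part of the proof. This includes the standard properties of the band functions, which \cite{LWW06} needs as well and which we derive from textbook facts. Subsection~\ref{sec:main} completes the proof. No result of \cite{LWW06} is used, and we do not revisit its separate results on transport and on sign-definite fields. Subsection~\ref{sec:ex} and the Appendix deal with examples only.

\section{Schr\"odinger operators with a non-random field}\label{sec:UMF}

In this section a single field is fixed, in the sense of

\begin{definition}[UMF]\label{def:UMF}
A \emph{UMF} is a real-valued function $b\in\LL^1_{\rm loc}(\R)$ such that $a(x):=\int_0^x dy\,b(y)$ satisfies $|a(x)|\to\infty$ as $|x|\to\infty$.
\end{definition}

The Hamiltonian on $\LL^2(\R^2)$ is the closure of
\[
H(b):=\tfrac12\Big[-\partial_{x_1}^2+\big(-i\partial_{x_2}-a(x_1)\big)^2\Big]\ge0
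\]
from $\mathcal C_0^\infty(\R^2)$. It is self-adjoint, because the vector potential $(0,a(x_1))$ is locally bounded and divergence-free \cite[Thm.~1.15]{CFKS}. In \cite{LWW06} it is required in addition that $|a|$ grows at least linearly and at most polynomially, and the closure is taken from the Schwartz space. This gives a symmetric extension of $H(b)$, hence the same operator.

\subsection{Energy bands}

For $k\in\R$ let $H^{(k)}$ be the self-adjoint operator on $\LL^2(\R)$ associated with the closed form
\[
h^{(k)}[\varphi]:=\tfrac12\big(\|\varphi'\|^2+\|(k-a)\varphi\|^2\big),
\qquad
\varphi\in\mathcal Q:=\{\varphi\in\LL^2(\R):\varphi',\,a\varphi\in\LL^2(\R)\}.
\]
We write $|\cdot|$ for Lebesgue measure and $\chi_B$ for the indicator function of $B$. Three textbook facts will be used.

\begin{enumerate}
\item[(A)] \emph{Min-max principle} \cite[Secs.~XIII.1, XIII.14]{RS}. If the domain of a closed form $h\ge0$ is compactly embedded, the associated operator has only discrete spectrum. Its eigenvalues $\eps_0\le\eps_1\le\dots$ tend to infinity, and $\eps_n$ is the minimum of $\max\{h[\varphi]:\varphi\in V,\ \|\varphi\|=1\}$ over all $(n+1)$-dimensional subspaces $V$ of the form domain.
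\item[(B)] \emph{Kato--Rellich theorems} \cite[Thms.~X.12, XII.8, XII.9]{RS}. Let $T$ be self-adjoint with a simple isolated eigenvalue $\lambda$, and let $W$ be symmetric and $T$-bounded. For small real $\kappa$ the operator $T+\kappa W$ is self-adjoint, and its spectrum in a fixed neighbourhood of $\lambda$ is a single point, which is analytic in $\kappa$.
\item[(C)] \emph{Direct integrals} \cite[Thm.~XIII.85]{RS}. The direct integral of a measurable family of self-adjoint operators is self-adjoint, and its spectral projections are the direct integrals of those of the fibres.
\end{enumerate}

\begin{proposition}[Band functions, cf.\ \cite{Iwa85,MaPu97,RaRo19}]\label{prop:bands}
Let $b$ be a UMF. Then
\begin{enumerate}
\item[(i)] the spectrum of $H^{(k)}$ consists of simple eigenvalues $0<\eps_0(k)<\eps_1(k)<\dots$ tending to infinity;
\item[(ii)] each function $\eps_n:\R\to\R$ is real-analytic;
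\item[(iii)] a Borel set $B\subseteq\R$ satisfies $\chi_B(H(b))=0$ if and only if $|\eps_n^{-1}(B)|=0$ for all $n\in\N_0$.
\end{enumerate}
\end{proposition}

The closed interval $\beta_n(b):=\overline{\eps_n(\R)}$ is the $n$th \emph{energy band}. It is called \emph{flat} if it is a single point.

\begin{proof}[Proof of Proposition~\ref{prop:bands}]
(i) A set which is bounded in the form norm is precompact in $\LL^2$ of each bounded interval by the Arzel\`a--Ascoli theorem. It has uniformly small tails because $|a|\to\infty$. So (A) applies. Zero is not an eigenvalue, since $\varphi'=0$ forces $\varphi=0$. The Wronskian of two eigenfunctions with the same eigenvalue is constant and integrable, hence zero. So the eigenvalues are simple.

(ii) For $\|\varphi\|=1$ the function $k\mapsto(2h^{(k)}[\varphi])^{1/2}$ is $1$-Lipschitz by the triangle inequality. Hence $\eps_n$ is continuous by (A). Now fix $k$ and put $W:=k-a$. On the domain of $H^{(k)}$ we have
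\[
\|W\varphi\|^2\le2\langle\varphi,H^{(k)}\varphi\rangle\le\|\varphi\|^2+\|H^{(k)}\varphi\|^2 ,
\]
so (B) applies. For small real $\kappa$,
\begin{equation}\label{eq:pert}
H^{(k+\kappa)}=H^{(k)}+\kappa W+\kappa^2/2 ,
\end{equation}
because the right-hand side is self-adjoint and, as the forms show, a restriction of the left-hand side. By continuity, $\eps_n(k+\kappa)-\kappa^2/2$ is the analytic eigenvalue provided by (B).

(iii) By \eqref{eq:pert} the resolvent of $H^{(k)}$ is continuous in $k$, hence measurable. After a Fourier transformation in $x_2$, the operator $H(b)$ agrees on its core $\mathcal C_0^\infty(\R^2)$ with $\int_\R^\oplus dk\,H^{(k)}$. Both operators are self-adjoint, so they coincide. By (C), $\chi_B(H(b))=0$ if and only if $\chi_B(H^{(k)})=0$ for almost all $k$.
\end{proof}

\subsection{Energy bands reaching down to zero}

The conclusion we are after is determined by the lower band edges alone.

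\begin{proposition}[Criterion for absolute continuity]\label{prop:crit}
Let $b$ be a UMF with
\begin{equation}\label{eq:zero}
\inf_{k\in\R}\eps_n(k)=0\qquad\text{for all } n\in\N_0 .
\end{equation}
Then the spectrum of $H(b)$ is purely absolutely continuous and equals $[0,\infty[$.
\end{proposition}

\begin{proof}
The analytic function $\eps_n$ is strictly positive with infimum zero, so it is not constant. Its critical points are therefore isolated. They cut $\R$ into countably many open intervals, on each of which $\eps_n$ has a $\mathcal C^1$ inverse. Since $\mathcal C^1$ maps preserve null sets, $|B|=0$ implies $|\eps_n^{-1}(B)|=0$ for all $n$, and thus $\chi_B(H(b))=0$. This is pure absolute continuity.

Given $E>0$, choose $n$ with $\eps_n(0)>E$. By \eqref{eq:zero} and continuity, $\eps_n$ takes the value $E$. For every open $B\ni E$ the set $\eps_n^{-1}(B)$ is then open and non-empty, so $\chi_B(H(b))\ne0$. Hence the spectrum, a closed subset of $[0,\infty[$, contains $]0,\infty[$.
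\end{proof}

Condition \eqref{eq:zero} will come from the upper bound in \eqref{eq:key}.

\begin{lemma}[Trial-function estimate]\label{lem:trial}
Let $b$ be a UMF. Then for all $z\in\R$, $\ell>0$ and $n\in\N_0$,
\[
2\,\eps_n\big(a(z)\big)\le\frac{\pi^2(n+1)^2}{\ell^2}+\Big(\int_z^{z+\ell}\!dx\,|b(x)|\Big)^2 .
\]
\end{lemma}

\begin{proof}
In (A) take the space $V\subset\mathcal Q$ spanned by $\chi_{[z,z+\ell]}(x)\sin\big(\pi j(x-z)/\ell\big)$ with $j=1,\dots,n+1$. Every $\varphi\in V$ obeys $\|\varphi'\|\le\pi(n+1)\|\varphi\|/\ell$, and on $[z,z+\ell]$ we have $|a(z)-a(x)|\le\int_z^{z+\ell}dy\,|b(y)|$.
\end{proof}

\section{Schr\"odinger operators with a random field}\label{sec:RUMF}

Let $\Omega$ be the space of real-valued functions in $\LL^1_{\rm loc}(\R)$, with the topology of $\LL^1$-convergence on bounded intervals. Our random fields are those of \cite[Def.~3.1]{LWW06}.

\begin{definition}[RUMF]
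A \emph{random UMF} (RUMF) is a Borel probability measure $\PP$ on $\Omega$, with expectation $\EE$, such that
\begin{enumerate}
\item[(i)] $\PP$ is invariant under the shifts $b\mapsto b(\cdot+z)$, $z\in\R$, and every shift-invariant event has probability $0$ or $1$;
\item[(ii)] the mean-value exists and is non-zero: $\EE\int_0^1dx\,|b(x)|<\infty$ and $\mu:=\EE\int_0^1dx\,b(x)\ne0$.
\end{enumerate}
\end{definition}

By the Birkhoff--Khinchin ergodic theorem \cite{Kal02}, almost surely $a(x)/x\to\mu$ as $|x|\to\infty$. So almost every realisation is a UMF, also in the narrower sense of \cite{LWW06}. The \emph{support} $\supp\PP$ consists of those $b\in\Omega$ all of whose open neighbourhoods have strictly positive probability.

\subsection{On the absence of flat energy bands}\label{sec:main}

\begin{theorem}[Leschke, Warzel and Weichlein]\label{thm:main}
Let $\PP$ be a RUMF with $0\in\supp\PP$. Then $H(b)$ has no singular spectrum and
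\[
\sigma(H(b))=\sigma_{\rm ac}(H(b))=[0,\infty[
\]
\begin{enumerate}
\item[(i)] for $\PP$-almost every $b$;
\item[(ii)] for every $b\in\Omega_\beta$, where $\Omega_\beta$ is any almost-sure event consisting of UMF's with one and the same sequence of bands $\beta=(\beta_n)_{n\in\N_0}$.
\end{enumerate}
\end{theorem}

\begin{remark}
The event called $\Omega_\beta$ in \cite{LWW06} is of this kind, so (ii) is \cite[Thm.~3.9]{LWW06} as stated there. Our proof of (i) does not require the existence of such an event, nor any measurability of $\eps_n$ with respect to $b$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $\ell\in\N$ the set
\[
G_\ell:=\bigcup_{z\in\R}\Big\{b\in\Omega:\int_z^{z+\ell}\!dx\,|b(x)|<\frac1\ell\Big\}
\]
is open and contains $0$, so $\PP(G_\ell)>0$. It is shift-invariant, so $\PP(G_\ell)=1$. Hence $G:=\bigcap_\ell G_\ell$ is almost sure. For a UMF $b\in G$, Lemma~\ref{lem:trial} gives
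\[
0\le2\inf_{k\in\R}\eps_n(k)\le\frac{\pi^2(n+1)^2+1}{\ell^2}\qquad\text{for all }\ell\in\N .
\]
Thus \eqref{eq:zero} holds, and Proposition~\ref{prop:crit} yields (i). The almost-sure events $\Omega_\beta$ and $G$ have a point in common, so $\min\beta_n=0$ for all $n$. Therefore every $b\in\Omega_\beta$ satisfies \eqref{eq:zero}, which yields (ii).
\end{proof}

\subsection{Examples}\label{sec:ex}

The hypothesis $0\in\supp\PP$ means that
\begin{equation}\label{eq:small}
\PP\Big(\int_I dx\,|b(x)|<\delta\Big)>0\qquad\text{for all bounded intervals $I$ and all }\delta>0 .
\end{equation}
We check it for the two classes of RUMF's to which the theorem is applied in \cite{LWW06}.

\begin{example}[Gaussian RUMF]\label{ex:gauss}
Let the RUMF be Gaussian with mean-value $\mu\ne0$ and covariance function $c(x)=\int_\R\widetilde c(dq)\,e^{iqx}$. Here $\widetilde c\ne0$ is a finite, positive and symmetric measure without atoms. By Proposition~\ref{prop:gauss} below, the $\LL^2(I)$-norm of $b$ is arbitrarily small with strictly positive probability. The Cauchy--Schwarz inequality gives \eqref{eq:small}.
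\end{example}

\begin{example}[Poissonian RUMF]
Let $b(x)=\sum_j u(x-p_j)$, where $u\in\LL^1(\R)$ is real with non-zero integral and the $p_j$ form a Poisson process of intensity $\varrho>0$. We argue as in \cite{LWW06}. With probability $e^{-2\varrho r}>0$ no point falls into $[-r,r]$. Conditionally on this, the expectation of $\int_Idx\,|b(x)|$ is at most $\varrho\int_{|p|>r}dp\int_Idx\,|u(x-p)|$. This is smaller than $\delta$ for large $r$, and \eqref{eq:small} follows.
\end{example}

One might hope to deduce absolute continuity from the conjecture that no non-constant UMF has a flat band, see \cite[Sec.~6.5]{CFKS}, \cite[Sec.~2.1]{LWW06} and \cite{Mai26}. Our last example shows that the conjecture fails in this generality. We have not found the example in the literature. Its mechanism is that of the Laplace transformations of Novikov and Veselov \cite{NoVe97}, who obtain flat excited levels of Pauli operators from a differential equation of the same type. For a constant field with a periodic scalar potential, flat bands were constructed by Danilov \cite{Dan26}.

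\begin{example}[A non-constant field with a flat band]
Let $y$ solve $y''=6(1-e^y)$ with $y'(0)=0$ and $0<y(0)<\ln(3/2)$. This describes an oscillation in the strictly convex well $6(e^y-y)$, so $y$ is non-constant and periodic with maximum $y(0)$. Put
\[
b:=3-2e^{y}>0,\qquad\text{so that}\qquad a(x)=x+y'(x)/3 .
\]
For $k\in\R$ define $w(x):=k-x+y'(x)/6$ and $s(x):=kx-x^2/2-y(x)/3$. Then $s'=k-a$, $w'=-e^y$ and $w''=y'w'$. Consequently $w''+2(k-a)w'=2ww'=(b-3)w$, and
\[
-(we^s)''+(k-a)^2\,we^s=\big[-w''-2(k-a)w'+bw\big]e^s=3\,we^s .
\]
The non-zero function $we^s$ and its derivative have Gaussian decay. So $3/2$ is an eigenvalue of every $H^{(k)}$, and hence of $H(b)$ by Proposition~\ref{prop:bands}(iii). Shifting $b$ by an amount uniformly distributed over one period gives a RUMF with $\mu=1$. All its realisations are non-constant, and their Hamiltonians have the eigenvalue $3/2$.
\end{example}

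\appendix
\section{On the support of a Gaussian field}

The following fact is known. It is a case of It\^o's description of Gaussian supports \cite{Ito70}, and \cite[App.~A]{LWW06} derives it from the Karhunen--Lo\`eve expansion. We use the familiar rotation invariance of Gaussian pairs instead. The final Fourier argument follows \cite{LWW06}.

\begin{proposition}[Full support]\label{prop:gauss}
For the RUMF of Example~\ref{ex:gauss} and any bounded interval $I$, the support of the law of $b|_I$ is the whole real Hilbert space $\LL^2(I)$.
\end{proposition}

\begin{proof}
Since $\EE\int_Idx\,(b(x)-\mu)^2=|I|\,c(0)<\infty$, the restriction $X:=(b-\mu)|_I$ is a centred Gaussian vector in $\LL^2(I)$. It suffices to show that the support $S$ of its law is $\LL^2(I)$. If $X'$ is an independent copy, then $X\cos t+X'\sin t$ has the law of $X$. Hence $f\cos t+g\sin t\in S$ for all $f,g\in S$ and $t\in\R$. Taking $g=f$ gives $\lambda f\in S$ for $|\lambda|\le\sqrt2$, and by iteration for all real $\lambda$. Taking $t=\pi/4$ then shows that the closed set $S$ is a linear subspace.

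Let $\eta\in\LL^2(I)$ be orthogonal to $S$. Since $X\in S$ almost surely,
\[
0=\EE\,\langle\eta,X\rangle^2=\int_\R\widetilde c(dq)\,\Big|\int_Idx\,e^{iqx}\eta(x)\Big|^2 .
\]
The inner integral is an entire function of $q$. It has uncountably many zeros, because $\widetilde c$ is non-zero and has no atoms. So it vanishes identically, and $\eta=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CFKS} H.~L. Cycon, R.~G. Froese, W.~Kirsch and B.~Simon, \emph{Schr\"odinger operators}, Springer, Berlin, 1987.

\bibitem{Dan26} L.~Danilov, On eigenvalues of the Landau Hamiltonian with a periodic electric potential, arXiv:2601.07495.

\bibitem{ExKo00} P.~Exner and H.~Kova\v{r}\'{\i}k, Magnetic strip waveguides, arXiv:cond-mat/9910301.

\bibitem{Ito70} K.~It\^o, The topological support of Gauss measure on Hilbert space, \emph{Nagoya Math.\ J.} {\bf 38} (1970) 181--183.

\bibitem{Iwa85} A.~Iwatsuka, Examples of absolutely continuous Schr\"odinger operators in magnetic fields, \emph{Publ.\ RIMS, Kyoto Univ.} {\bf 21} (1985) 385--401.

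\bibitem{Kal02} O.~Kallenberg, \emph{Foundations of modern probability}, 2nd edition, Springer, New York, 2002.

\bibitem{KiMa82} W.~Kirsch and F.~Martinelli, On the spectrum of Schr\"odinger operators with a random potential, \emph{Commun.\ Math.\ Phys.} {\bf 85} (1982) 329--350.

\bibitem{LWW05} H.~Leschke, S.~Warzel and A.~Weichlein, Ballistic transport in random magnetic fields with anisotropic long-ranged correlations, \emph{J.\ Phys.\ A} {\bf 38} (2005) L235--L240.

\bibitem{LWW06} H.~Leschke, S.~Warzel and A.~Weichlein, Energetic and dynamic properties of a quantum particle in a spatially random magnetic field with constant correlations along one direction, \emph{Ann.\ Henri Poincar\'e} {\bf 7} (2006) 335--363; arXiv:math-ph/0507035.

\bibitem{Mai26} A.~Maichine, On the spectrum of the Iwatsuka Hamiltonian with equal asymptotic magnetic field limits, arXiv:2611.29799.

\bibitem{MaPu97} M.~M\u{a}ntoiu and R.~Purice, Some propagation properties of the Iwatsuka model, \emph{Commun.\ Math.\ Phys.} {\bf 188} (1997) 691--708.

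\bibitem{NoVe97} S.~P. Novikov and A.~P. Veselov, Exactly solvable two-dimensional Schr\"odinger operators and Laplace transformations, arXiv:math-ph/0003008.

\bibitem{RaRo19} N.~Raymond and J.~Royer, Absence of embedded eigenvalues for translationally invariant magnetic Laplacians, arXiv:1903.02754.

\bibitem{RS} M.~Reed and B.~Simon, \emph{Methods of modern mathematical physics}, Vols.~II and IV, Academic Press, New York, 1975 and 1978.

\bibitem{Tus16} M.~Tu\v{s}ek, On an extension of the Iwatsuka model, arXiv:1601.02670.

\bibitem{Yaf08} D.~Yafaev, On spectral properties of translationally invariant magnetic Schr\"odinger operators, \emph{Ann.\ Henri Poincar\'e} {\bf 9} (2008) 181--207; arXiv:0705.2871.

\end{thebibliography}

\end{document}
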